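\documentclass[12pt]{amsart}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\def\SL{\operatorname{SL}}
\def\QQ{{\mathbb Q}}
\def\ZZ{{\mathbb Z}}
\let\phi=\varphi

\begin{document}

\title[Maximal minors of powers and tensor products]
{Maximal minors of powers and tensor products: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Bruns and
Vasconcelos on the maximal minors of symmetric powers, exterior powers
and tensor products. It rests on a degree count and a sum of squares.
An example shows that the equality valid over $\QQ$ fails in
characteristic $3$.
\end{abstract}
\maketitle

Over a commutative ring $R$, we identify a linear map $\phi:R^m\to R^n$
with its $n\times m$ matrix. We call a minor \emph{maximal} if it uses
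all the rows, and write $I(\phi)$ for the ideal generated by the maximal
minors; it is $0$ if $m<n$. Bruns and Vasconcelos \cite[Theorem 1]{BVa}
determined how this ideal behaves under tensor products, symmetric powers
and exterior powers. The purpose of this note is to prove their theorem
using only initial monomials and the Cauchy--Binet formula.

Let $\psi:R^p\to R^q$ be a second map. To handle the three constructions
at once, we let $F$, $u$, $v$ be given by any one line of the table
$$
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c}
F(\phi,\psi)&u&v\\ \hline
\phi\otimes\psi&q&n\\
S^d(\phi)&s=\binom{n+d-1}{d-1}&1\\
\bigwedge^d(\phi)&e=\binom{n-1}{d-1}&1
\end{array}
$$
In the last two lines $\psi$ is a dummy: we take it to be the $0\times0$
matrix, whose only maximal minor is $1$. Matrices refer to the usual
monomial bases, and functoriality says that
$F(\phi\phi',\psi\psi')=F(\phi,\psi)F(\phi',\psi')$.

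For square matrices $A$ and $B$ of sizes $n$ and $q$ there is the
classical formula
\begin{equation}\label{det}
\det F(A,B)=\det(A)^u\det(B)^v.
\end{equation}
Indeed, both sides are integer polynomials invariant under conjugation,
so by density it suffices to consider complex diagonal matrices. Then the
left side is a monomial, symmetric in the diagonal entries of $A$ and in
those of $B$. The exponents are found by counting degrees, since
$d\binom{n+d-1}{d}=ns$ and $d\binom nd=ne$. The theorem extends
\eqref{det} to matrices of any size.

\begin{theorem}[Bruns--Vasconcelos]\label{main}
For linear maps $\phi:R^m\to R^n$ and $\psi:R^p\to R^q$ over any
commutative ring $R$, the following hold.
\begin{enumerate}
\item[(1)] There are inclusions
\begin{gather*}
I(\phi\otimes\psi)\subset I(\phi)^qI(\psi)^n,\\
I(S^d(\phi))\subset I(\phi)^s,\qquad
I({\textstyle\bigwedge^d}(\phi))\subset I(\phi)^e,
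\end{gather*}
and in each of them the two sides have the same integral closure.
\item[(2)] If $\QQ\subset R$, all three inclusions are equalities.
\end{enumerate}
\end{theorem}

The proof in \cite{BVa} uses Trung's theorem \cite{Tr} that the powers of
the generic ideal of maximal minors are primary, a reduction to valuation
rings, standard monomial bases, and the irreducibility of certain
representations of general linear groups. We need none of these. Our only
preparation is a lemma on two rows $x=(x_1,\dots,x_m)$ and
$y=(y_1,\dots,y_m)$ of indeterminates. The reduction to two rows is an
idea of Richman \cite{Ri}; see Remark~\ref{rem}.

\begin{lemma}\label{rows}
Let $0\ne f\in\ZZ[x,y]$ be homogeneous in $x$, in $y$, and in each pair
$x_j,y_j$, and suppose that $f(x,y-x)=f(x,y)$. Let $x^ay^b$ be the
monomial of $f$ for which $(b_m,\dots,b_1)$ is lexicographically largest.
Then
$$
b_1+\dots+b_k\le a_1+\dots+a_{k-1},\qquad k=1,\dots,m.
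$$
\end{lemma}

\begin{proof}
Since $f$ is homogeneous in $x_m,y_m$ and has degree $b_m$ in $y_m$, we
can write
$$
f=x_m^{a_m}h,\qquad h=g\,y_m^{b_m}+\text{terms of lower degree in }y_m,
$$
where $g$ involves neither $x_m$ nor $y_m$. The substitution
$y\mapsto y-x$ fixes $f$ and $x_m$. Hence it fixes $h$, and also the
leading coefficient $g$. Induction on $m$, applied to $g$, gives the
inequalities with $k<m$.

The polynomial $h$ has degree $\alpha=a_1+\dots+a_{m-1}$ in $x$ and
degree $\beta=b_1+\dots+b_m$ in $y$. For a new indeterminate $t$, its
homogeneity and invariance give
$$
t^\beta h(x+ty,\,y)=h(x+ty,\,ty)=h(x+ty,\,-x).
$$
The left side is a non-zero multiple of $t^\beta$, and the right side has
degree at most $\alpha$ in $t$. So $\beta\le\alpha$, which is the case
$k=m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We have to compare $J=I(F(\phi,\psi))$ with $I(\phi)^uI(\psi)^v$. Assume
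$u,v\ge1$, since otherwise both ideals are $R$. The second ideal is
generated by the products
\begin{equation}\label{mu}
\mu=\Delta_1\cdots\Delta_u\,\Gamma_1\cdots\Gamma_v
\end{equation}
of maximal minors $\Delta_i$ of $\phi$ and $\Gamma_j$ of $\psi$. Each
assertion will follow from polynomial identities, with coefficients in
$\ZZ$ for (1) and in $\QQ$ for (2). We may therefore take $\phi=X$ and
$\psi=Y$ to be matrices of indeterminates.

\smallskip
(1) \emph{The inclusion.} Let $f$ be a maximal minor of $F(X,Y)$. From
$F(AX,BY)=F(A,B)F(X,Y)$ and \eqref{det} we get
$$
f(AX,BY)=\det(A)^u\det(B)^vf(X,Y).
$$
So $f$ is homogeneous of degree $u$ in each row of $X$ and of degree $v$
in each row of $Y$, and it does not change when a row of $X$ or $Y$ is
subtracted from the next one. It is also homogeneous in each column of
$X$ and $Y$, because the entries of any one column of $F(X,Y)$ are so,
with common degrees. We show that every $f\in\ZZ[X,Y]$ with these
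homogeneity and invariance properties is a $\ZZ$-linear combination of
the products $\mu$.

Use the lexicographic order with
$$
X_{nm}>\dots>X_{n1}>X_{n-1,m}>\dots>X_{11}>Y_{qp}>\dots>Y_{11}.
$$
The initial term of a maximal minor of $X$ or $Y$ is the product of its
diagonal entries. Let $f\ne0$ have initial term $cM$, with $c\in\ZZ$ and
$M$ a monomial, and write the part of $M$ in row $i$ of $X$ as
$$
X_{i,j(i,1)}\cdots X_{i,j(i,u)},\qquad j(i,1)\le\dots\le j(i,u).
$$
For $i<n$ let $x$ and $y$ be rows $i$ and $i+1$ of $X$, and write
$M=x^ay^bM'$ with $M'$ a monomial in the remaining variables.
Lemma~\ref{rows} applies to the coefficient of $M'$ in $f$, an element of
$\ZZ[x,y]$ with initial monomial $x^ay^b$. For $1\le l\le u$ and
$k=j(i+1,l)$ it yields
$$
l\le b_1+\dots+b_k\le a_1+\dots+a_{k-1},
$$
and thus $j(i,l)<k=j(i+1,l)$. Hence $j(1,l)<\dots<j(n,l)$ are the columns
of a maximal minor $\Delta_l$, and the part of $M$ in $X$ is the initial
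term of $\Delta_1\cdots\Delta_u$. The same argument applies to $Y$, so
$M$ is the initial term of some product $\mu$. This product is invariant
under the row operations and has the same row and column degrees as $f$.
Therefore $f-c\mu$ again has the properties above, and all its monomials
are smaller than $M$. Induction on $M$ finishes the argument.

\smallskip
\emph{The integral closure.} Let $\mu$ be as in \eqref{mu}, and let $A$
and $B$ be the submatrices of $X$ and $Y$ with determinants $\Delta_i$
and $\Gamma_j$. Then $F(A,B)$ consists of columns of $F(X,Y)$, so
$\Delta_i^u\Gamma_j^v\in J$ by \eqref{det}. It follows that
$$
\mu^{uv}=\prod_{i=1}^u\prod_{j=1}^v\Delta_i^u\Gamma_j^v\in J^{uv},
$$
and every $\mu$ is integral over $J$.

\smallskip
(2) Let $Z,W$ be new matrices of indeterminates of the same sizes as
$X,Y$. By \eqref{det} and functoriality,
$$
\det(XZ^\top)^u\det(YW^\top)^v=\det\bigl(F(X,Y)\,F(Z^\top,W^\top)\bigr).
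$$
Expanding both sides by the Cauchy--Binet formula, we obtain
$$
\sum_\mu\mu(X,Y)\,\mu(Z,W)=\sum_D D(X,Y)\,E_D(Z,W).
$$
On the left there is one term for each ordered choice of the factors in
\eqref{mu}. On the right $D$ runs through the maximal minors of $F(X,Y)$,
and the $E_D$ are polynomials. Read this as an identity in
$\QQ[X,Y]\otimes_\QQ\QQ[X,Y]$. If a $\QQ$-linear form
$\lambda:\QQ[X,Y]\to\QQ$ vanishes on every $D$, then applying
$\lambda\otimes\lambda$ gives
$$
\sum_\mu\lambda(\mu)^2=0,
$$
so $\lambda$ vanishes on every $\mu$. Hence each $\mu$ is a $\QQ$-linear
combination of the minors $D$.
\end{proof}

\begin{remark}\label{rem}
(a) The statement proved on the way to the inclusion is a form of the
first fundamental theorem for $\SL_n\times\SL_q$, which is known in all
characteristics (see De Concini and Procesi \cite{DP}). We have proved it
rather than quoted it, because it carries the real content of (1).
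Richman \cite[\S3]{Ri} derives the fundamental theorem by reducing to two
rows and to triangular substitutions, and our argument follows this plan;
Mel\'anov\'a and Yurkevich \cite{MY} survey the other proofs. Cancelling
initial terms against products of minors is a standard procedure
(Sturmfels \cite[Section 3.2]{St}). Ballot conditions like that of
Lemma~\ref{rows} occur for the initial monomials of vector invariants in
Campbell, Shank and Wehlau \cite{CSW}.

(b) For the tensor product, Brown \cite{Br} has given explicit expansions
of the determinants in question, using the structure of Specht modules.

(c) The last step in (2) is the familiar argument that a real matrix $C$
has the same row space as $C^\top C$. It takes the place of the
irreducibility arguments in \cite{BVa}.
\end{remark}

It is left open in \cite[Remark 2(b)]{BVa} whether part (2) survives in
positive characteristic. We close with an example, not needed for the
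proof above, which shows that it does not. Let $K$ be a field of
characteristic $3$, let $X$ be a $2\times6$ matrix of indeterminates over
$K$, and denote its minors by $[ij]$. For $d=2$ we have $s=3$, and we
claim that
$$
[12][34][56]\in I(X)^3\setminus I(S^2(X)).
$$
Over any field, the ideal of relations among the $[ij]$, $i<j$, is
generated by the Pl\"ucker relations $[ij][kl]-[ik][jl]+[il][jk]$ with
$i<j<k<l$ (see \cite[Section 4]{BVe}). Let $w_1,\dots,w_6$ be a basis of
$K^6$. The assignment $[ij]\mapsto w_i\wedge w_j$ sends such a relation
to $3\,w_i\wedge w_j\wedge w_k\wedge w_l=0$. It therefore defines a
homomorphism $\pi$ from the $K$-algebra generated by the $[ij]$ to the
even part of $\bigwedge K^6$, and $\pi$ commutes with permutations of the
six indices.

A maximal minor $D$ of $S^2(X)$ is given by three pairs of column indices
of $X$. By the proof of (1) it is a cubic form in the $[ij]$ involving
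only these indices. If they are not all distinct, then $\pi(D)=0$, since
$\bigwedge^6K^5=0$. If they are distinct, exchanging the two indices of
one pair fixes $D$ and acts by $-1$ on $\bigwedge^6K^6$, so again
$\pi(D)=0$. On the other hand
$\pi([12][34][56])=w_1\wedge\dots\wedge w_6\ne0$. As the minors $D$ span
the degree $6$ component of $I(S^2(X))$, the claim follows.

\end{document}
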